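\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\NN}{\mathcal N}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Cut lines of random paths]{Cut lines of planar random walks and stable processes}
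\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a centered random walk in the plane with non-degenerate covariance and finite third moment. We prove that the probability that some straight line cuts its $n$-step path into an initial and a terminal part has exact order $1/\log\log n$. This is the planar counterpart of Peres's theorem on points of increase, and a sharp form of the theorem of Bass and Burdzy that Brownian paths have no cut lines. The upper bound comes from an estimate for approximate cuts which holds for every isotropic $\alpha$-stable process in the plane, $0<\alpha\le2$. In particular, almost surely no projection of such a process has a point of increase. The geometric tool is the permutation-averaging identity for valuations of Bolotin and Zaporozhets, applied to the event that a convex hull avoids a wedge.
\end{abstract}

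\maketitle

%======================================================================
\section{Introduction}\label{sec:intro}

Dvoretzky, Erd\H os and Kakutani \cite{DEK} proved that linear Brownian motion has no point of increase, and Bertoin \cite{BertoinIncrease} obtained the same conclusion for symmetric stable processes. Peres \cite{Peres} found a quantitative form of the first result: a simple or continuous symmetric random walk with $n$ steps has a point of increase with probability of order $1/\log n$. In the plane these theorems apply to every fixed projection, but they leave room for exceptional directions. Taylor \cite{Taylor} asked whether a planar Brownian path can be cut by a straight line into an initial and a terminal part. Bass and Burdzy devoted the memoir \cite{BassBurdzy} to the proof that it cannot. Dimension two is critical here, since by a theorem of Pemantle (see \cite{BassBurdzy}) cutting planes do exist in $\R^3$.

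Two problems remain after \cite{BassBurdzy}, and to our knowledge both have been open. The first is to find the planar analogue of Peres's theorem, that is, the order of
\begin{equation}\label{eq:pn}
 p_n=\PP\bigl(\conv(S_0,\ldots,S_k)\cap\conv(S_{k+1},\ldots,S_n)=\varnothing
 \text{ for some }0\le k<n\bigr)
\end{equation}
for a planar random walk $S$. The second is to decide whether an isotropic stable process with jumps has exceptional directions of increase.

We solve both problems. The first main result (Theorem~\ref{thm:walk}) is that
\begin{equation}\label{eq:intro-walk}
 \frac c{\log\log n}\le p_n\le\frac C{\log\log n}
\end{equation}
for every centered non-degenerate walk with finite third moment, the simple random walk on $\mathbb Z^2$ included. The second (Theorem~\ref{thm:stable}) is that an isotropic $\alpha$-stable path on $[0,1]$ increases in some direction, up to an error $\eps$, with probability at most $C/\log\log(1/\eps)$. Letting $\eps\downarrow0$ rules out exceptional directions for all $0<\alpha\le2$. The results of \cite{BassBurdzy} are not used.

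Our starting point is the identity of Bolotin and Zaporozhets \cite{BZ}, which says that a valuation has the same mean on the convex hull of a walk as on the zonotope spanned by the cycle sums of a uniform permutation. It extends Spitzer's combinatorial lemma \cite{Spitzer56}. It was applied to mixed volumes in \cite{BZ}, and to absorption of the origin in \cite{BZabsorption}, from which we borrow the use of hitting indicators as valuations. We apply it to a wedge. The outcome (Corollary~\ref{cor:wedge}) is that a half-plane in which the path stays during $j$ dyadic scales of time can be turned by a small multiple of $1/j$ at a small relative cost. For Brownian motion this could also be read off from explicit harmonic functions. For $\alpha<2$ the harmonic functions of a wedge are not explicit, see \cite{BanuelosBogdan}, and the identity takes their place. The same angular scale appears in the formula of Vysotsky and Zaporozhets \cite{VZ} for the mean opening angle of the hull.

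The rest of the proof follows a principle common to the work on non-increase \cite{DEK,Peres,BassBurdzy}: approximate cuts are rare because one of them is usually accompanied by many others. We implement it by a recursion. If approximate cuts were too likely, then after a given cut the path would, with high probability, produce a rescaled copy of another one. At the $j$th scale an arc of directions of length about $1/j$ is available for the copy. There are about $\log n$ scales, and the sum of these lengths is the $\log\log n$ in \eqref{eq:intro-walk}. The same harmonic series governs critical dynamical percolation on a regular tree \cite{HPS}, an analogy which guided the proof. The lower bound in \eqref{eq:intro-walk} is the easier half. It is a second-moment computation over times and directions, in the spirit of Pemantle's theorem, and we claim no novelty for that method.

Section~\ref{sec:prelim} lists the known facts that we use, and Section~\ref{sec:main} contains the statements. The wedge estimates are derived in Section~\ref{sec:wedge}. The upper bound for stable processes is proved in Section~\ref{sec:continuous}, and the results on random walks in Section~\ref{sec:discrete}.

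%======================================================================
\section{Geometric and probabilistic preliminaries}\label{sec:prelim}

We write $\Sp$ for the unit circle; arcs are closed. The letters $c,C$ denote positive constants which depend only on the law of the process under consideration. All probability spaces are complete, so that events defined by the existence of a time and a direction are measurable.

\subsection{Valuations and cycles}

A function $\phi$ on convex polytopes is a valuation if $\phi(A\cup B)+\phi(A\cap B)=\phi(A)+\phi(B)$ for all convex polytopes $A,B$ with convex union. By \cite[Proposition~4.9 and Remark~4.10]{BZ}, for linearly independent $x_1,\ldots,x_n$ and every valuation $\phi$,
\begin{equation}\label{eq:BZ}
 \sum_{\sigma}\phi\bigl(\conv(0,x_{\sigma(1)},\ldots,x_{\sigma(1)}+\cdots+x_{\sigma(n)})\bigr)
 =\sum_{\sigma}\phi\Bigl(\sum_{\mathfrak c}[0,x_{\mathfrak c}]\Bigr).
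\end{equation}
Here $\sigma$ ranges over the permutations of $\{1,\ldots,n\}$, $\mathfrak c$ ranges over the cycles of $\sigma$, and $x_{\mathfrak c}=\sum_{i\in\mathfrak c}x_i$.

For a convex set $Q$, the indicator of $P\cap Q\neq\varnothing$ is a valuation in $P$: if $A\cup B$ is convex, a segment from $A\cap Q$ to $B\cap Q$ passes through $A\cap B\cap Q$. Let $\xi_1,\ldots,\xi_n$ be i.i.d.\ vectors in $\R^2$ with partial sums $S_j$, and let $\sigma$ be an independent uniform permutation. Apply \eqref{eq:BZ} to the standard basis of $\R^n$ and to the preimage of a convex set $Q\subset\R^2$ under the linear map $e_i\mapsto\xi_i$. Taking expectations gives
\begin{equation}\label{eq:avoid}
 \PP\bigl(\conv(S_0,\ldots,S_n)\cap Q=\varnothing\bigr)
 =\PP\Bigl(\Bigl(\sum_{\mathfrak c}[0,\xi_{\mathfrak c}]\Bigr)\cap Q=\varnothing\Bigr).
\end{equation}

\subsection{Stable processes}

Let $Z$ be a c\`adl\`ag isotropic $\alpha$-stable L\'evy process in $\R^2$ with $Z_0=0$, where $0<\alpha\le2$. For $\alpha=2$ we take standard Brownian motion. The diameter $\osc I$ of $\{Z_s:s\in I\}$ satisfies
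\begin{equation}\label{eq:osc}
 \PP(\osc I>y)\le C|I|y^{-\alpha}.
\end{equation}
Define the \emph{depth} of the path in the direction $u\in\Sp$, and its distribution function, by
\[
 D_H(u)=-\inf_{0\le s\le H}\ip{Z_s}u,\qquad F_H(x)=\PP(D_H(u)\le x)=F_1(xH^{-1/\alpha}).
\]
By \cite[Proposition~VIII.2]{BertoinBook}, or by the reflection principle if $\alpha=2$,
\begin{equation}\label{eq:persistence}
 F_1(x)\sim c\,x^{\alpha/2}\quad\text{as }x\downarrow0.
\end{equation}
Thus $F_H(x)$ is comparable to $\min\{1,(x^\alpha/H)^{1/2}\}$.

For $z\in\R^2$ and $\delta>0$, with positive probability the path on $[0,1]$ stays within distance $\delta$ of the segment $[0,z]$ and ends within distance $\delta$ of $z$. We then say that it \emph{follows $z$ within $\delta$}. For $\alpha<2$ a single jump achieves this, and for $\alpha=2$ one uses the Cameron-Martin theorem.

\subsection{Random walks}\label{ssec:walks}

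Let $S$ be a planar random walk with $S_0=0$ whose increments have mean zero, identity covariance and finite third moment. Nagaev \cite{Nagaev} proved that the distribution function of the normalized maximum of such a walk on the line differs from its limit by $O(n^{-1/2})$, with a constant depending only on the third moment. Hence, uniformly in $u\in\Sp$ and $x\ge0$,
\begin{equation}\label{eq:walk-persistence}
 \PP\Bigl(\min_{j\le n}\ip{S_j}u\ge-x\Bigr)\le\frac{C(1+x)}{\sqrt{n+1}}.
\end{equation}
By strong approximation \cite{Einmahl,GotzeZaitsev}, for each $n$ the walk can be coupled with a standard Brownian motion $B$ so that
\begin{equation}\label{eq:coupling}
 \PP\Bigl(\sup_{t\le n}\|S_{\lfloor t\rfloor}-B_t\|>n^{2/5}\Bigr)\le Cn^{-1/10}.
\end{equation}
Finally, let $u,v\in\Sp$ make an angle $\theta\le1$, and put $q=\pi/(\pi-\theta)\in[1,2]$. The classical estimate for the exit time from a wedge \cite{Spitzer58} reads
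\begin{equation}\label{eq:brownian-wedge}
 \PP\bigl(\ip{B_s}u\ge-x\text{ and }\ip{B_s}v\ge-x\text{ for all }s\le t\bigr)\le C(x/\sqrt t)^{q}.
\end{equation}
The constant does not depend on $\theta$. Indeed, the apex is at a distance $r\le2x$ from the origin, and the skew-product representation bounds the probability by $(4/\pi)r^q\,\E R_t^{-q}$, where $R$ is a Bessel process of dimension $2+2q$ started at $r$.

%======================================================================
\section{Main results}\label{sec:main}

\subsection{Random walks}

\begin{theorem}[Cut lines of random walks]\label{thm:walk}
Let $S$ be a planar random walk whose i.i.d.\ increments have mean zero, non-degenerate covariance and finite third moment. Then the probability \eqref{eq:pn} satisfies
\[
 \frac c{\log\log n}\le p_n\le\frac C{\log\log n},\qquad n\ge3.
\]
\end{theorem}

The increments need not be symmetric, and they may be supported on a lattice.

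\subsection{Stable processes}

Let $I$ be a compact interval and $\eps\ge0$. A pair $(t,u)\in I\times\Sp$ is an \emph{$\eps$-cut of $Z$ on $I$} if, for all $s\in I$,
\[
 \ip{Z_s-Z_t}u\le\eps\quad\text{when }s\le t,
 \qquad
 \ip{Z_s-Z_t}u\ge-\eps\quad\text{when }s\ge t.
\]
Let $P(\eps)$ be the probability that $Z$ has an $\eps$-cut on $[0,1]$.

\begin{theorem}[Approximate cuts]\label{thm:stable}
For every $0<\alpha\le2$ and $0<\eps\le1/3$,
\begin{equation}\label{eq:stable}
 P(\eps)\le\frac C{\log\log(1/\eps)}.
\end{equation}
For $\alpha=2$ we also have $P(\eps)\ge c/\log\log(1/\eps)$.
\end{theorem}

A time $t>0$ is a point of increase of a real function $f$ if $f(s)\le f(t)\le f(s')$ for all $s\le t\le s'$ in a neighborhood of $t$. A point of increase of $\ip Zu$ gives a $0$-cut on an interval with rational endpoints. By scaling we obtain the following.

\begin{corollary}[No exceptional directions]\label{cor:increase}
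Let $0<\alpha\le2$. Almost surely, there is no $u\in\Sp$ for which $t\mapsto\ip{Z_t}u$ has a point of increase.
\end{corollary}

For $\alpha=2$ this is the theorem of Bass and Burdzy \cite{BassBurdzy}.

\begin{remark}
For $\alpha<2$ it matters that the line passes through $Z_t$, because with positive probability one long jump separates the past from the future. For these $\alpha$ we do not prove a lower bound matching \eqref{eq:stable}.
\end{remark}

%======================================================================
\section{Cycle zonotopes and avoidance of wedges}\label{sec:wedge}

\subsection{Turning a half-plane}

\begin{proposition}[Wedge inequality]\label{prop:wedge}
Let $J$ be an arc of length $\theta\le1$, and let $x,\lambda\in(0,1]$. Then
\begin{equation}\label{eq:wedge}
 \PP\Bigl(\min_{u\in J}D_1(u)\le x\Bigr)
 \le F_1\bigl((1+\lambda)x\bigr)+\frac{C\theta}{\lambda}\,x^{\alpha/2}\bigl(1+\log x^{-\alpha}\bigr).
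\end{equation}
\end{proposition}

\begin{proof}
Let $u_0,u_1$ be the endpoints of $J$, and put $w_a=(1-a)u_0+au_1$ for $0\le a\le1$. Then $1/2\le\|w_a\|\le1$. Consider the open wedge
\[
 Q=\{z:\ip z{u_0}<-x,\ \ip z{u_1}<-x\}.
\]
By the minimax theorem, a polytope $P$ avoids $Q$ if and only if $\max_{z\in P}\ip z{-w_a}\le x$ for some $a$. On the event in \eqref{eq:wedge}, the convex hull of the walk $S_j=Z_{j/n}$, $0\le j\le n$, therefore avoids $Q$. By \eqref{eq:avoid}, the left-hand side of \eqref{eq:wedge} is at most $\PP(\min_af(a)\le x)$, where
\[
 f(a)=\sum_{\mathfrak c}\max\{0,-\ip{\xi_{\mathfrak c}}{w_a}\}.
\]
If $f(0)>(1+\lambda)x$ and $\min f\le x$, then $f$ crosses the interval $[x,(1+\lambda)x]$. Markov's inequality gives
\begin{equation}\label{eq:crossing}
 \PP(\min f\le x)\le\PP\bigl(f(0)\le(1+\lambda)x\bigr)
 +\frac1{\lambda x}\int_0^1\E\bigl[|f'(a)|;\,f(a)\le2x\bigr]\dd a.
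\end{equation}
By \eqref{eq:avoid} for a half-plane, $f(0)$ has the law of $-\min_{j\le n}\ip{S_j}{u_0}$. So the upper limit of the first term as $n\to\infty$ is at most $F_1((1+\lambda)x)$.

Suppose that $f(a)\le2x$. A cycle $\mathfrak c$ contributes at most $\theta\|\xi_{\mathfrak c}\|$ to $|f'(a)|$, and it contributes only if $|\ip{\xi_{\mathfrak c}}{w_a}|\le2x$. Moreover, the other cycles contribute at most $2x$ to $f(a)$. The mean number of cycles of length $k$ is $1/k$, and given one such cycle, the rest of $\sigma$ is a uniform permutation of $n-k$ points. Using \eqref{eq:avoid} for a half-plane once more, we bound the integrand in \eqref{eq:crossing} by
\[
 \theta\sum_{k=1}^n\frac1k\,\E\bigl[\|S_k\|;\,|\ip{S_k}{w_a}|\le2x\bigr]\,
 \PP\Bigl(\min_{j\le n-k}\ip{S_j}{u_0}\ge-4x\Bigr).
\]
By isotropy, the expectation is at most $C\E\min\{\|Z_{k/n}\|,x\}$. Since $\E\|Z_t\|^{\alpha/2}=C\sqrt t$, we have $\E\min\{\|Z_t\|,x\}\le Cx\min\{1,(t/x^\alpha)^{1/2}\}$. View the sum as an integral over $t\in(0,1)$ with $k=\lceil nt\rceil$. For fixed $x$ its integrand is dominated by a multiple of $t^{-1/2}$, so its upper limit is at most
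\[
 C\theta x\int_0^1\min\{1,(t/x^\alpha)^{1/2}\}\,F_{1-t}(4x)\,\frac{\dd t}t
 \le C\theta x^{1+\alpha/2}\bigl(1+\log x^{-\alpha}\bigr).
\]
Here we used $F_{1-t}(4x)\le Cx^{\alpha/2}(1-t)^{-1/2}$. These bounds do not depend on $a$, and \eqref{eq:wedge} follows.
\end{proof}

\begin{corollary}\label{cor:wedge}
Let $J$ be an arc of length $\theta\le2\pi$, and let $x,H>0$. Then
\begin{equation}\label{eq:wedge-rough}
 \PP\Bigl(\min_JD_H\le x\Bigr)\le C(x^\alpha/H)^{1/2}\bigl(1+\theta\log_+(H/x^\alpha)\bigr).
\end{equation}
For every $\beta>0$ there is $\gamma\in(0,1/3)$ with the following property. If
\begin{equation}\label{eq:small-angle}
 x^\alpha/H\le\gamma\qquad\text{and}\qquad\theta\log(H/x^\alpha)\le\gamma,
\end{equation}
then
\begin{gather}
 \PP\Bigl(\min_JD_H\le x\Bigr)\le(1+\beta)F_H\bigl((1-\gamma)x\bigr),\label{eq:wedge-sharp}\\
 \PP\bigl(D_H(v)>(1-\gamma)x\bigm|D_H(u)\le x\bigr)\le\beta\qquad\text{for all }u,v\in J.\label{eq:turn}
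\end{gather}
\end{corollary}

\begin{proof}
By scaling, let $H=1$. Inequality \eqref{eq:wedge-rough} is trivial for $x>1$. Otherwise, split $J$ into at most seven arcs of length at most one and take $\lambda=1$ in \eqref{eq:wedge}. For \eqref{eq:wedge-sharp}, take $\lambda=\sqrt\gamma$. By \eqref{eq:persistence}, the ratio of the right-hand side of \eqref{eq:wedge} to $F_1((1-\gamma)x)$ tends to one as $\gamma\downarrow0$, uniformly under \eqref{eq:small-angle}. Finally, the events
\[
 \{D_1(v)\le(1-\gamma)x\}\qquad\text{and}\qquad\{D_1(u)\le x,\ D_1(v)>(1-\gamma)x\}
\]
are disjoint and contained in $\{\min_JD_1\le x\}$. Hence \eqref{eq:wedge-sharp} implies \eqref{eq:turn}.
\end{proof}

\subsection{Paths conditioned to stay in a half-plane}

Let $\PP^H_{u,d}$ be the law of $Z$ on $[0,H]$ given $D_H(u)\le d$. Under this law, given the path up to time $s$, the subsequent increments have law $\PP^{H-s}_{u,x}$ with $x=d+\ip{Z_s}u$. We call the path \emph{$K$-typical at time $s$} if
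\[
 \sup_{r\le s}\|Z_r\|\le Ks^{1/\alpha}\qquad\text{and}\qquad\ip{Z_s}u\ge s^{1/\alpha}/K.
\]

\begin{lemma}\label{lem:typical}
Let $K\ge2$, $s\le H/2$ and $0<d\le s^{1/\alpha}/K$. Under $\PP^H_{u,d}$, the path is $K$-typical at time $s$ with probability at least $1-CK^{-\alpha/2}$.
\end{lemma}

\begin{proof}
Let $s=1$. We must show that $D_H(u)\le d$ and one of the two conditions fails with probability at most $CK^{-\alpha/2}(d^\alpha/H)^{1/2}$. For the second condition, the Markov property gives the sufficient bound $F_1(d)F_{H-1}(2/K)$.

For the first condition, choose $i_0\ge0$ with $2^{-i_0-1}<d^\alpha\le2^{-i_0}$. Split $[0,1]$ into $I_{i_0}=[0,2^{-i_0}]$ and $I_i=[2^{-i-1},2^{-i}]$, $0\le i<i_0$. Put $y_i=cK2^{-i/(2\alpha)}$, with $c$ chosen so that $\sum_{i\ge0}y_i=K$. If the condition fails, there is an earliest interval $I_i$ with $\osc I_i>y_i$. At its right endpoint, $d+\|Z\|\le C\osc I_i$. The path stays in the half-plane up to its left endpoint with probability at most $C(2^id^\alpha)^{1/2}$. By independence of increments and \eqref{eq:osc}, this value of $i$ contributes at most
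\begin{align*}
 C(2^id^\alpha)^{1/2}\,\E\bigl[(\osc I_i)^{\alpha/2};\osc I_i>y_i\bigr]H^{-1/2}
 &\le C(2^id^\alpha/H)^{1/2}\,2^{-i}y_i^{-\alpha/2}\\
 &\le C2^{-i/4}K^{-\alpha/2}(d^\alpha/H)^{1/2}.
\end{align*}
It remains to sum over $i$.
\end{proof}

%======================================================================
\section{Proof of the upper bound for stable processes}\label{sec:continuous}

Since $P(\eps)$ is monotone, it suffices to show that $P(\eps)\le C/N$ when
\[
 \eps^\alpha=2^{-\ell},\qquad \ell=2^N,
\]
and $N$ is a large power of two.

We fix the following constants, which depend only on the law of $Z$. Let $\beta=1/32$, and take $\gamma$ from Corollary~\ref{cor:wedge}. Choose $\eta\le\gamma/2$ so that $2\pi/\eta$ is a power of two. Choose $K_0\ge2$ so that the error in Lemma~\ref{lem:typical} is at most $\beta$ for all $K\ge K_0$, and put $K=2^{2+1/\alpha}K_0$.

\subsection{Cells}

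A pair $(\theta,L)$ is \emph{admissible} if $2\pi/\theta$ is a power of two, $L$ is an integer, $\sqrt\ell\le L\le\ell$ and $\theta L\le\eta$. Divide $[1/\ell,1-1/\ell]$ into closed dyadic intervals $I$ of length $2^{-L}$, and $\Sp$ into dyadic arcs $J$ of length $\theta$. The products $I\times J$ are called \emph{cells}. A cell is \emph{occupied} if it contains an $\eps$-cut of $Z$ on $[0,1]$. Let $\NN(\theta,L)$ be the mean number of occupied cells. Refining the cells can only increase it.

If there is an $\eps$-cut with $t\le1/\ell$, then the path restarted at time $1/\ell$ has depth at most $\osc[0,1/\ell]+\eps$ in some direction. By \eqref{eq:osc} with $y^\alpha=\ell^{-1/2}$ and \eqref{eq:wedge-rough}, this has probability at most $C\ell^{-1/4}\log\ell$. The other end is symmetric. Hence, for every admissible pair,
\begin{equation}\label{eq:ends}
 P(\eps)\le\NN(\theta,L)+C\ell^{-1/4}\log\ell.
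\end{equation}

For $I=[a,b]$ define the future and the reversed past by
\[
 Z^+_r=Z_{b+r}-Z_b,\quad r\le1-b,
 \qquad
 Z^-_r=Z_a-Z_{(a-r)-},\quad r\le a.
\]
They are copies of $Z$, independent of each other and of the increments on $I$. Denote their depths by $D^+$ and $D^-$. A pair $(t,v)\in I\times\Sp$ is an $\eps$-cut on $[0,1]$ if and only if it is an $\eps$-cut on $I$ and
\begin{equation}\label{eq:slack}
 D^-(v)\le d_-:=\ip{Z_t-Z_a}v+\eps,
 \qquad
 D^+(v)\le d_+:=\ip{Z_b-Z_t}v+\eps.
\end{equation}
We call an $\eps$-cut on $I$ \emph{$k$-regular} if $(\osc I)^\alpha\le2^k|I|$ and both numbers $d_\pm^\alpha$ are at least $2^{-2k}|I|$. Put $w(I)=|I|/\sqrt{a(1-b)}$, and note that $\sum_Iw(I)\le C$.

\begin{lemma}\label{lem:cells}
Let $(\theta,L)$ be admissible and $1\le k\le L/2$. A cell $I\times J$ is occupied with probability at most $Cw(I)$. It contains an $\eps$-cut on $[0,1]$ which is not $k$-regular with probability at most $C2^{-k/6}w(I)$. In particular, $\NN(\theta,L)\le C/\theta$.
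\end{lemma}

\begin{proof}
Let $m=|I|$, so that $\eps^\alpha\le m$. For $H\le1$ and $x^\alpha\ge m^2$, the last factor in \eqref{eq:wedge-rough} is bounded, since $\theta L\le\eta$. Put
\[
 \rho_1=\osc I,\qquad\rho_2=\sup_{t\in I}\min\{\osc[a,t],\osc[t,b]\},\qquad\zeta_i=1+(\rho_i^\alpha/m)^{1/2}.
\]
The strong Markov property gives $\PP(\rho_2>y)\le\PP(\rho_1>y)^2$. By \eqref{eq:osc}, $\PP(\zeta_1>y)\le Cy^{-2}$ and $\PP(\zeta_2>y)\le Cy^{-4}$.

For any cut, one of the numbers $d_\pm$ is at most $\rho_2+m^{1/\alpha}$ and the other is at most $\rho_1+m^{1/\alpha}$. By \eqref{eq:slack} and \eqref{eq:wedge-rough}, given the increments on $I$, the cell is occupied with probability at most $C\zeta_1\zeta_2w(I)$. H\"older's inequality with exponents $3/2$ and $3$ yields
\[
 \E\zeta_1\zeta_2\le C,\qquad\E\bigl[\zeta_1\zeta_2;\,\rho_1^\alpha>2^km\bigr]\le C2^{-k/6}.
\]
It remains to consider cuts with $\rho_1^\alpha\le2^km$ and $\min d_\pm^\alpha<2^{-2k}m$. By \eqref{eq:wedge-rough}, they occur with probability at most $C2^{k/2}2^{-k}w(I)$.
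\end{proof}

\subsection{The recursion}

\begin{proposition}\label{prop:recursion}
There are constants $k_0$ and $C$ such that the following holds for all large $\ell$. Let $(\theta,L)$ and $(\theta',L')$ be admissible with $\theta'\le\theta$, and let $k\ge k_0$ be an integer with $L+3k\le L'$. Put
\[
 \theta_j=\min\{\theta,\eta/j\},\qquad\Theta=\sum_{j=L+k}^{L'-2k}\theta_j.
\]
Then
\begin{equation}\label{eq:recursion}
 \NN(\theta,L)\le\frac14\,\NN(\theta',L')+\frac C\Theta+\frac{C2^{-k/6}}{\theta'}.
\end{equation}
\end{proposition}

The proof takes up this subsection. Put $m=2^{-L}$ and $m'=2^{-L'}$, and call the cells of the two partitions \emph{coarse} and \emph{fine}. All horizons $H$ below lie between $1/(2\ell)$ and $1$. As $\ell\to\infty$, both $m/H$ and $\theta$ tend to zero uniformly. In particular, the first condition in \eqref{eq:small-angle} holds whenever $x^\alpha\le Cm$.

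For a fine cell $I'\times J'$ with $I'=[a,b]$, let $E$ be the event that it contains a $k$-regular $\eps$-cut on $[0,1]$. The processes $Z^\pm$ now refer to $I'$. We first show that conditioning on $E$ acts on either of them almost like conditioning on a single half-plane.

\begin{claim}\label{claim:condition}
Fix $Z^-$ and the increments on $I'$, and let $\PP'$ be the conditional probability. If $\PP'(E)>0$, then there are $u\in J'$ and $0<d\le2(2^km')^{1/\alpha}$ such that, for every set $A$ of paths,
\begin{equation}\label{eq:condition}
 \PP'(E,\ Z^+\in A)\le\bigl(\beta+\PP^{1-b}_{u,d}(A)\bigr)\PP'(E).
\end{equation}
The same holds with the roles of $Z^+$ and $Z^-$ exchanged.
\end{claim}

\begin{proof}
Let $x$ be the supremum of $d_+$ over the $k$-regular pairs in $I'\times J'$ which are $\eps$-cuts on $[0,b]$. Choose such a pair $(t,u)$ whose value $d$ of $d_+$ is at least $(1-\gamma)x$. By \eqref{eq:slack},
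\[
 E_0:=\{D^+(u)\le d\}\subset E\subset\Bigl\{\min_{J'}D^+\le x\Bigr\}.
\]
Regularity gives $x\le2(2^km')^{1/\alpha}$ and $\theta'\log x^{-\alpha}\le2\theta'L'\le\gamma$. By \eqref{eq:wedge-sharp}, $\PP'(E\setminus E_0)\le\beta\PP'(E_0)$, and \eqref{eq:condition} follows.
\end{proof}

For $s\ge2^{2k}m'$, the number $d$ in the claim satisfies $d\le2(2^{-k}s)^{1/\alpha}$. We take $k_0$ so large that
\begin{equation}\label{eq:d-small}
 \max\{d,\eps,(2^km')^{1/\alpha}\}\le\frac{s^{1/\alpha}}{8K^2}\qquad\text{for all }s\ge2^{2k}m'.
\end{equation}
This ensures the hypothesis on $d$ in every application of Lemma~\ref{lem:typical} below.

Next we single out the cuts that can be copied to other scales. An $\eps$-cut $(t,v)$ on an interval $[r,r+3s]$ is \emph{separated} if $t\in[r+s,r+2s]$ and
\[
 \osc[r,r+3s]\le Ks^{1/\alpha},\qquad
 \min\bigl\{\ip{Z_t-Z_r}v,\ip{Z_{r+3s}-Z_t}v\bigr\}\ge s^{1/\alpha}/K.
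\]
Let $g(s,\vartheta)$ be the probability that there is such a cut with $v$ in a given arc of length $\vartheta$. By isotropy it does not depend on the arc. Put $g=g(m,\theta)$. Rescaling a shorter interval to length $3m$ increases $\eps$, and an arc of length $\theta$ is covered by at most $2\theta/\vartheta$ arcs of length $\vartheta\le\theta$. Therefore
\begin{equation}\label{eq:g}
 g(s,\vartheta)\ge\frac{\vartheta}{2\theta}\,g\qquad\text{for }s\le m,\ \vartheta\le\theta.
\end{equation}
We shall bound $\NN(\theta,L)$ in two ways. The first is useful when $g$ is small.

\begin{claim}\label{claim:small}
We have
\[
 \NN(\theta,L)\le Cg/\theta+4\beta\,\NN(\theta',L')+C2^{-k/6}/\theta'.
\]
\end{claim}

\begin{proof}
For a coarse cell $I\times J$, let $\widehat I$ be the interval of length $3m$ with middle third $I$. Let $G$ be the event that there is a separated cut on $\widehat I$ with direction in $J$. If $G$ occurs and the cell is occupied, then the future and the reversed past of $\widehat I$ both have depth at most $(K+1)m^{1/\alpha}$ somewhere on $J$. By independence and \eqref{eq:wedge-rough}, this has probability at most $Cgw(I)$. Summing over the coarse cells gives the first term.

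Suppose that the cell is occupied and $G$ fails. Cuts which are not $k$-regular in their fine cells give the last term, by Lemma~\ref{lem:cells}. Otherwise $E$ occurs for some fine cell $I'\times J'\subset I\times J$. Let $s_-,s_+\in[m,2m]$ be the distances from $I'$ to the endpoints of $\widehat I$. Consider, for each sign, the condition
\begin{equation}\label{eq:arms}
 \sup_{r\le s_\pm}\|Z^\pm_r\|\le K_0s_\pm^{1/\alpha},
 \qquad
 \min_{v\in J'}\ip{Z^\pm_{s_\pm}}v\ge\frac{s_\pm^{1/\alpha}}{2K_0}.
\end{equation}
If \eqref{eq:arms} holds for both signs, then the cut provided by $E$ is separated on $\widehat I$, by \eqref{eq:d-small} and the choice of $K$. For large $\ell$ we have $\theta'\le1/(2K_0^2)$, and then \eqref{eq:arms} holds as soon as $Z^\pm$ is $K_0$-typical at time $s_\pm$ for one direction $u\in J'$. Claim~\ref{claim:condition} and Lemma~\ref{lem:typical}, used for each sign, give $\PP(E\setminus G)\le4\beta\PP(E)$. Summing over the fine cells gives the middle term.
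\end{proof}

When $g$ is large, we find a later cut in the same coarse cell. Fix a fine cell $I'\times J'$ in a coarse cell $I\times J$. A \emph{candidate} is a triple $(t,v,j)$ with $L+k\le j\le L'-2k$ such that, for $s=2^{-j}$,
\begin{itemize}
\item $(t,v)$ is an $\eps$-cut of $Z^+$ on $[0,1-b]$, and $3s\le t\le4s$;
\item $v\in J$, and the angular distance from $v$ to $J'$ is at most $\eta/j$;
\item $\ip{Z^+_t}v\ge s^{1/\alpha}$.
\end{itemize}
This notion depends only on $Z^+$.

\begin{claim}\label{claim:candidate}
There is a constant $C_0$ such that if $g\Theta/\theta\ge C_0$, then, for all $u,d$ as in Claim~\ref{claim:condition}, a candidate exists with $\PP^{1-b}_{u,d}$-probability at least $1-4\beta$.
\end{claim}

\begin{proof}
Write $Z$ for $Z^+$, and put $H=1-b$, $Y=\ip Zu$, $\delta=1/(4K)$ and $M=5K/\gamma$. Among the indices $L+k\le j\le L'-2k$, keep one residue class modulo $3$ on which the sum of the $\theta_j$ is at least $\Theta/3$. For each of these $j$, choose an arc $J_j\subset J$ of length $\theta_j$ containing $u$. With $s=2^{-j}$, let $T_j$ be the event that
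\begin{itemize}
\item the increments on $[s,2s]$ follow $2Ks^{1/\alpha}u$ within $\delta s^{1/\alpha}$;
\item there is a separated cut $(t,v)$ on $[2s,5s]$ with $v\in J_j$;
\item the increments on $[5s,6s]$ follow $Ms^{1/\alpha}u$ within $\delta s^{1/\alpha}$.
\end{itemize}
The intervals $[s,6s]$ are disjoint. By independence, scaling and \eqref{eq:g}, $\PP(T_j)\ge\pi_j:=cg\theta_j/\theta$. Let $\chi_j$ be the indicator that the path is $K$-typical at time $s$. Call $j$ a \emph{success} if $\chi_j=1$ and $T_j$ occurs.

We first describe the path after a success, in units in which $s=1$. We have $1/K\le Y_1\le K$ and $Y_2\ge2K$. It follows that
\begin{equation}\label{eq:heights}
 Y>0\text{ on }[1,6],\qquad Y\le Y_2+2\delta\text{ on }[0,2],\qquad K\le Y_6\le M+5K-d.
\end{equation}
The diameter of the path on $[0,6]$ is bounded by a constant. So, for large $\ell$, replacing $u$ by $v$ changes the projection of any increment on $[0,6]$ by at most $\delta$. Thus $\ip{Z_r-Z_2}v\le3\delta$ for $r\le2$, and $\ip{Z_r-Z_5}v\ge-2\delta$ for $5\le r\le6$. Since the cut is separated and $3\delta<1/K$, the pair $(t,v)$ is an $\eps$-cut on $[0,6]$. Moreover,
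\begin{equation}\label{eq:margin}
 \ip{Z_t}v\ge1,\qquad\ip{Z_6-Z_t}v\ge M\ge(1-\gamma)(Y_6+d).
\end{equation}

Return to the original units. By \eqref{eq:heights}, on $\{\chi_j=1\}$ the $\PP^H_{u,d}$-probability of $T_j$, given the path up to time $s$, equals
\[
 \frac{\E\bigl[\1_{T_j}F_{H-6s}(Y_{6s}+d)\bigm|Y_s\bigr]}{F_{H-s}(Y_s+d)}\ge\PP(T_j)\ge\pi_j,
\]
because $Y_{6s}\ge Y_s$. List the indices in order of increasing time. Then the indicator of no success so far, multiplied by the exponential of the sum of $\pi_j\chi_j$ so far, is a supermartingale. By Lemma~\ref{lem:typical} and Markov's inequality, $\sum\pi_j\chi_j\ge\frac12\sum\pi_j$ with probability at least $1-2\beta$. So the probability of no success is at most
\[
 2\beta+\exp\Bigl(-\frac12\sum\pi_j\Bigr)\le3\beta,
\]
provided that $C_0$ is large.

Let $j$ be the earliest success, and condition on the path up to time $6s$. The continuation has law $\PP^{H-6s}_{u,x}$, where $x=Y_{6s}+d$ and $s\le x^\alpha\le Cs$. Since $\theta_j\log(1/s)\le\eta$, we may apply \eqref{eq:turn}. With probability at least $1-\beta$, the continuation has depth at most $(1-\gamma)x$ in the direction $v$. By \eqref{eq:margin}, $(t,v,j)$ is then a candidate.
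\end{proof}

\begin{claim}\label{claim:large}
If $g\Theta/\theta\ge C_0$, then
\[
 \NN(\theta,L)\le8\beta\,\NN(\theta',L')+C2^{-k/6}/\theta'.
\]
\end{claim}

\begin{proof}
Fix a fine cell. By Claims~\ref{claim:condition} and~\ref{claim:candidate}, the probability that $E$ occurs and there is no candidate is at most $5\beta\PP(E)$.

Now fix $Z^+$ and the increments on $I'$, suppose that $E$ has positive conditional probability, and choose a candidate $(t,v,j)$ if there is one. Let $s=2^{-j}$. By \eqref{eq:d-small}, $\osc I'\le s^{1/\alpha}/2$. Hence $(b+t,v)$ is an $\eps$-cut of $Z$ on $[0,1]$ as soon as
\begin{equation}\label{eq:past}
 D^-(v)\le s^{1/\alpha}/2.
\end{equation}
Let $u,d$ be given by Claim~\ref{claim:condition} for $Z^-$, and work under $\PP^a_{u,d}$. With probability at least $1-\beta$, the path $Z^-$ is $K$-typical at time $s'=(8K)^{-\alpha}s$. In that case $\|Z^-\|\le s^{1/\alpha}/8$ on $[0,s']$, and $x=d+\ip{Z^-_{s'}}u$ satisfies
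\[
 s^{1/\alpha}/(8K^2)\le x\le s^{1/\alpha}/4.
\]
The angle between $u$ and $v$ is at most $\eta/j+\theta'\le2\eta/j$, and $\log x^{-\alpha}\le j$ for large $\ell$. By \eqref{eq:turn}, with conditional probability at least $1-\beta$ the continuation after $s'$ has depth at most $x$ in the direction $v$, which implies \eqref{eq:past}. By Claim~\ref{claim:condition}, the conditional probability that $E$ occurs and \eqref{eq:past} fails is at most $3\beta$ times that of $E$.

Altogether, the probability that $E$ occurs and there is no $\eps$-cut on $[0,1]$ in
\begin{equation}\label{eq:later}
 (b+m',\,b+4\cdot2^{-k}m]\times J
\end{equation}
is at most $8\beta\PP(E)$.

In every occupied coarse cell, choose an occupied fine cell with the latest time interval. There are three possibilities for this fine cell. It may contain a cut which is not $k$-regular. It may lie within distance $4\cdot2^{-k}m$ of the right end of the coarse interval. Otherwise $E$ occurs, while the set \eqref{eq:later} lies in the coarse cell and so contains no cut. By Lemma~\ref{lem:cells}, the mean numbers of occupied fine cells of the first two kinds are at most $C2^{-k/6}/\theta'$ and $C2^{-k}/\theta'$. The mean number of the third kind is at most $8\beta\,\NN(\theta',L')$.
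\end{proof}

If $g\Theta/\theta<C_0$, then \eqref{eq:recursion} follows from Claim~\ref{claim:small}. Otherwise it follows from Claim~\ref{claim:large}. Proposition~\ref{prop:recursion} is proved.

\subsection{Iterating the recursion}

We use Proposition~\ref{prop:recursion} in two regimes. In the first one only the time intervals change. Put
\[
 a_p=\NN(\eta/\ell,\ \ell-2^p),\qquad0\le p\le N-1.
\]
By Lemma~\ref{lem:cells}, $a_p\le C\ell$. For $p$ larger than a constant, apply \eqref{eq:recursion} with $\theta=\theta'=\eta/\ell$, $L=\ell-2^p$, $L'=\ell-2^{p-1}$ and $k=2^{p-3}$. Then $\Theta\ge k\eta/\ell$, and so
\[
 a_p\le\tfrac14a_{p-1}+C\ell2^{-p}.
\]
Induction gives $a_p\le C\ell2^{-p}$. In particular, $\NN(\eta/\ell,\ell/2)=a_{N-1}\le C$.

In the second regime the arcs grow as well. Put
\[
 L_p=\ell\,2^{-2^p},\qquad b_p=\NN(\eta/L_p,\ L_p),\qquad1\le2^p\le N/2.
\]
These pairs are admissible, since $L_p\ge\sqrt\ell$. By monotonicity, $b_p\le a_{N-1}\le C$. For $p\ge3$, apply \eqref{eq:recursion} with $L=k=L_p$, $L'=L_{p-1}$, $\theta=\eta/L$ and $\theta'=\eta/L'$. Since $L'/L=2^{2^{p-1}}\ge16$,
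\[
 \Theta=\sum_{j=2L}^{L'-2L}\frac\eta j\ge c\,2^p.
\]
The last term in \eqref{eq:recursion} is at most $C\ell2^{-\sqrt\ell/6}\le C2^{-p}$. Thus $b_p\le\frac14b_{p-1}+C2^{-p}$, and induction gives $b_p\le C2^{-p}$. Taking $2^p=N/2$ and using \eqref{eq:ends}, we obtain $P(\eps)\le C/N$. This proves \eqref{eq:stable}.
\qed

%======================================================================
\section{Proof of the discrete theorem}\label{sec:discrete}

The event in \eqref{eq:pn} is invariant under invertible linear maps, so we assume that the covariance is the identity. We may also take $n$ large, since every $p_n$ is positive.

\subsection{The upper bound}

If the two hulls in \eqref{eq:pn} are disjoint, then $\max_{j\le k}\ip{S_j}u<\min_{k<j\le n}\ip{S_j}u$ for some $u\in\Sp$. Outside the event in \eqref{eq:coupling}, every step of the walk has length at most $2n^{2/5}$, because $B$ is continuous. Then $(k,u)$ is a $4n^{2/5}$-cut of $B$ on $[0,n]$. By Brownian scaling,
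\begin{equation}\label{eq:transfer}
 p_n\le P(4n^{-1/10})+Cn^{-1/10},
\end{equation}
where $P$ refers to $\alpha=2$. The upper bound in Theorem~\ref{thm:walk} now follows from \eqref{eq:stable}.

\subsection{The lower bound}

Let $\tau_u=\inf\{j\ge1:\ip{S_j}u\le0\}$. Splitting the path at its last minimum gives
\[
 1=\sum_{j=0}^n\PP\Bigl(\max_{i\le n-j}\ip{S_i}u\le0\Bigr)\PP(\tau_u>j).
\]
By \eqref{eq:walk-persistence}, the terms with $j<cn$ sum to at most $1/2$ if $c$ is small. The remaining terms sum to at most $C\sqrt n\,\PP(\tau_u>\lfloor cn\rfloor)$. Hence $\PP(\tau_u>j)$ is comparable to $(j+1)^{-1/2}$, uniformly in $u$. Optional stopping of the martingale $\|S_j\|^2-2j$ gives
\begin{equation}\label{eq:second}
 \E\bigl[\|S_j\|^2;\,\tau_u>j\bigr]\le2\,\E\min\{\tau_u,j\}\le C\sqrt j.
\end{equation}

Let $A(k,u)$ be the event that $\ip{S_j-S_k}u$ is negative for $0\le j<k$ and positive for $k<j\le n$. Fix an arc $U$ of length one, and put
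\[
 W=\sum_{n/3\le k\le2n/3}\int_U\1_{A(k,u)}\dd u.
\]
Then $p_n\ge\PP(W>0)$. Since $\PP(A(k,u))=\PP(\tau_u>k)\PP(\tau_u>n-k)$, we have $\E W\ge c$.

\begin{lemma}\label{lem:pair}
Let $n/3\le k\le k'\le2n/3$ and $r=k'-k+1$, and let $u,v\in U$ make an angle $\theta$. Then
\[
 \PP\bigl(A(k,u)\cap A(k',v)\bigr)\le\frac C{nr}\Bigl(\frac rn\Bigr)^{\theta/70}.
\]
\end{lemma}

\begin{proof}
The two events impose persistence conditions on four disjoint blocks of steps. These are the steps before $k$ and the first half of the steps between $k$ and $k'$, in the direction $u$, and the second half and the steps after $k'$, in the direction $v$. The outer blocks cost at most $Cn^{-1/2}$ each, and the two middle blocks together cost at most $C/r$.

Put $s=\lceil n(r/n)^{1/10}\rceil$. If $s>n/6$, then $r/n\ge c$ and we are done, so let $s\le n/6$. By \eqref{eq:second}, the middle blocks satisfy their conditions together with $\|S_{k'}-S_k\|>\sqrt s$ with probability at most $C/s\le Cr^{-1}(r/n)^{9/10}$. This is sufficient.

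Suppose that $\|S_{k'}-S_k\|\le\sqrt s$. Then the walk $\widetilde S_j=S_{k'+j}-S_{k'}$ must satisfy $\ip{\widetilde S_j}v>0$ and $\ip{\widetilde S_j}u\ge-\sqrt s$ for $1\le j\le n/3$. Condition on its first $s$ steps, and let $x=\|\widetilde S_s\|+\sqrt s$. The next $\lfloor n/6\rfloor$ steps form a walk of depth at most $x$ in both directions. We have $x\ge n^{2/5}$ and $x^2/n\ge n^{-1/10}$. So \eqref{eq:coupling} and \eqref{eq:brownian-wedge} bound the conditional probability by $C(x/\sqrt n)^q$, where $q=\pi/(\pi-\theta)$. By \eqref{eq:second} and H\"older's inequality, the last block costs at most
\[
 Cn^{-q/2}\,\E\bigl[(\|S_s\|+\sqrt s)^q;\,\tau_v>s\bigr]\le Cn^{-1/2}(s/n)^{(q-1)/2}.
\]
Since $q-1\ge\theta/\pi$ and $20\pi<70$, the lemma follows.
\end{proof}

Integrating over $u,v$ and summing over $k,k'$, we obtain
\[
 \E W^2\le C\sum_{r=1}^n\frac1r\int_0^1\Bigl(\frac rn\Bigr)^{\theta/70}\dd\theta
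 \le C\sum_{r=1}^n\frac1{r\,(1+\log(n/r))}\le C\log\log n.
\]
By the Cauchy-Schwarz inequality, $p_n\ge(\E W)^2/\E W^2\ge c/\log\log n$. This completes the proof of Theorem~\ref{thm:walk}. Applying this bound to the Gaussian walk and inserting it into \eqref{eq:transfer} gives the lower bound in Theorem~\ref{thm:stable}.
\qed

%======================================================================
\end{document}
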